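\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\ri{\mathrm{i}}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cV{\mathcal{V}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf Global dynamics of the $BC(n)$ Sutherland model\\[2mm] with two types of particles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The hyperbolic $BC(n)$ Sutherland model of positive and negative charges on the half-line is analyzed on its whole phase space, for all the couplings for which Ayadi and Feh\'er proved its integrability. The range of the Lax spectrum and all level sets of the conserved quantities are determined exactly. Action-angle variables are constructed on the regular set, and they exhibit a rational van Diejen system as the dual model. Every solution is shown to split into clusters at large times, and on the regular set the scattering of particles and bound states is given by a factorized formula.
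\end{abstract}

\section{Introduction}

The many-body systems of Calogero--Sutherland type, reviewed in \cite{Banff}, are among the few interacting systems whose motion can be followed exactly. Liouville integrability is the first step in doing so. It does not tell which values the conserved quantities take, what their level sets are, or how the particles behave at large times. For repulsive hyperbolic potentials the answers are simple, since all particles escape with distinct velocities. Attractive forces allow bound states, and the answers become much richer.

Such forces appear in Calogero's model of two types of particles on the line \cite{Cal}, which Olshanetsky and Rogov \cite{OR} obtained by reduction. Ruijsenaars \cite{R94} constructed its action-angle map and studied its scattering and bound states. Versions for other root systems are due to Hashizume \cite{Ha}. The $BC(n)$ version with three independent couplings was derived by Ayadi and Feh\'er \cite{AF} (see also \cite{F13}). Put $\cV_+=\sinh^{-2}$ and $\cV_-=-\cosh^{-2}$, and assign the charges $\eps_j=+1$ for $j\le m$ and $\eps_j=-1$ for $m<j\le n$. The Hamiltonian reads
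\begin{align}
H={}&\frac12\sum_{j}p_j^2+\kappa^2\sum_{j<k}\bigl(\cV_{\eps_j\eps_k}(q_j-q_k)+\cV_{\eps_j\eps_k}(q_j+q_k)\bigr)\nonumber\\
&+\frac12\sum_j\bigl((x-y)^2\,\cV_+(2q_j)+xy\,\cV_{\eps_j}(q_j)\bigr),\label{H}
\end{align}
where $\kappa>0$ and $x^2\ne y^2$. Its phase space $M_m$ is the cotangent bundle of the domain
\begin{equation}
q_1>\dots>q_m>0,\qquad q_{m+1}>\dots>q_n>0 .
\end{equation}
The main result of \cite{AF} is that $H$ is Liouville integrable, with flows obtained by projecting free motion on $SU(n,n)$. The scattering and the action-angle dual of the model were posed there as open problems.

We solve these problems and describe the integrable system globally, for all $0\le m\le n$. Theorem \ref{main} gives the exact range of the conserved quantities and the structure of every level set, singular ones included. Theorem \ref{aa} provides action-angle variables and the dual Hamiltonian on a dense open set. Theorems \ref{growth} and \ref{scat} give the large time behaviour of every solution. In particular, we find the precise condition for the existence of bounded motions.

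The closest earlier results are those of Pusztai \cite{P12,P13}, who constructed the dual system and the factorized scattering map in the purely repulsive case $m=n$, $xy\ge0$. There the Lax matrix has real, simple spectrum and each level set is a copy of $\bR^n$. Our formulas extend his to complex spectra. Which complex spectra occur cannot be read off by analytic continuation, and this question takes up the main part of the paper. Some of the resulting inequalities resemble the gap conditions of the trigonometric $BC(n)$ system \cite{FG}. The use of spectral asymptotics of exponential matrix flows goes back to Ruijsenaars \cite{R88,R94}.

The method is to split the moment map constraint of \cite{AF} into two halves. The first half is a rank one inverse spectral problem. The second half then becomes a congruence for a single polynomial.

\section{Algebraic preliminaries}

The Hamiltonian \eqref{H} is unchanged by $(x,y)\to(y,x)$, by $(x,y)\to(-x,-y)$, and by $y\to-y$ combined with the exchange of the two types. We therefore assume
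\begin{equation}
x>y\ge0,\qquad\text{and put}\quad c:=x-\kappa .
\end{equation}
Equip $V=\bC^{2n}$ with its standard norm and with the indefinite form $[f,g]=f^\dagger Qg$, where $Q=\left[\begin{smallmatrix}0&1_n\\1_n&0\end{smallmatrix}\right]$. By a \emph{pair} $(A,w)$ we mean a matrix and a vector such that
\begin{equation}\label{pair}
Qw=w,\qquad QA=A^\dagger Q,\qquad A+A^\dagger+2\kappa=2cQ+2ww^\dagger .
\end{equation}
A \emph{triple} $(A,R,w)$ is a pair together with a matrix $R$ satisfying
\begin{equation}\label{triple}
QR=R^\dagger Q,\qquad R^2=1,\qquad AR+RA=-2y .
\end{equation}
Equivalently, $\Lambda:=RQ$ is Hermitian, $Q\Lambda Q=\Lambda^{-1}$ and $A\Lambda+\Lambda A^\dagger=-2yQ$. Pairs or triples are \emph{equivalent} if they are related by a unitary matrix commuting with $Q$.

Each $(q,p)\in M_m$ defines a \emph{standard triple}. It has $w=\sqrt\kappa\,(1,\dots,1)^T$, diagonal $\Lambda$ with entries $\Lambda_j=\Lambda_{n+j}^{-1}=\eps_je^{2q_j}$, and
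\begin{equation}\label{lax}
A_{jj}=-A_{n+j,n+j}=\ri p_j,\qquad
A_{jk}=2\,\frac{\kappa\Lambda_j+(c\Lambda_j+y)Q_{jk}}{\Lambda_j-\Lambda_k}\quad(j\ne k).
\end{equation}
The matrix $J=-\ri A$ is the Lax matrix of \cite[Definition 3.3]{AF}. We use the following results of \cite[Section 3]{AF}. The functions $H_l=\frac1{4l}\tr J^{2l}$, $l=1,\dots,n$, are in involution, $H_1=H$, and up to equivalence the flow of $H_l$ is
\begin{equation}\label{flow}
(A,R,w)\mapsto\bigl(A,\ e^{tJ^{2l-1}}R\,e^{-tJ^{2l-1}},\ w\bigr).
\end{equation}
(The case $y=0$ follows by continuity. For $m\in\{0,n\}$ the two involutions of \cite{AF} coincide and the same derivation applies, cf.\ \cite{FP}.) Thus the joint flow conjugates $R$ by $e^{\ri\vartheta(A)}$, where $\vartheta$ runs over the real odd polynomials. Its orbits will simply be called \emph{orbits}.

\begin{lemma}\label{slice}
Every triple is equivalent, by a unique unitary matrix, to a unique standard triple with $0\le m\le n$.
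\end{lemma}

\begin{proof}
If $\Lambda f=sf$, then \eqref{pair} and \eqref{triple} give
\begin{equation}\label{ev0}
s\bigl(c[f,f]-\kappa|f|^2+|w^\dagger f|^2\bigr)=-y[f,f].
\end{equation}
For $s=\pm1$ and $Qf=-f\neq0$ this would force $x=\mp y$. Hence $Q=1$ on $\ker(\Lambda^2-1)$. The other eigenspaces are exchanged in pairs by $Q$, and $\tr Q=0$, so this kernel is zero.

Consequently $[f,f]=0$ and $|w^\dagger f|^2=\kappa|f|^2$ for all eigenvectors $f$ of $\Lambda$. The eigenspaces are therefore lines, and there is a unique orthonormal eigenbasis in which $Q,\Lambda,w$ have the standard form. In this basis the linear equations for $A$ have the general solution \eqref{lax}.
\end{proof}

Write $\chi(z)=\det(z-A)$, a real polynomial. For a triple we have $\tr R=0$ by the lemma. In an eigenbasis of $R$ the matrix $A$ then consists of four $n\times n$ blocks, the diagonal ones being $-y$ and $y$. So $\chi$ is even, and fixing $\chi$ amounts to fixing $H_1,\dots,H_n$.

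Put $\zeta=z+\kappa$. Every real monic polynomial of degree $2n$ has a unique representation
\begin{equation}\label{DN}
\chi(z)=D(\zeta^2)-(\zeta+c)N(\zeta^2),\qquad \deg N<\deg D=n .
\end{equation}

\begin{lemma}\label{inv}
The polynomial \eqref{DN} belongs to a pair if and only if all zeros of $D$ lie in $(-\infty,c^2]$ and $N/D$ has only simple poles, with positive residues. The pair is unique up to equivalence, it stays bounded when $\chi$ does, and
\[
F(z):=w^\dagger(z-A)^{-1}w=(\zeta+c)N(\zeta^2)/\chi(z).
\]
\end{lemma}

\begin{proof}
In a basis where $Q=\diag(1_n,-1_n)$, with $w$ in the first summand, \eqref{pair} says that
\[
A+\kappa=\begin{bmatrix}c+ww^\dagger&B\\-B^\dagger&-c\end{bmatrix}
\]
with an arbitrary $B$. Without the term $ww^\dagger$, the square of this matrix is $\diag(c^2-BB^\dagger,c^2-B^\dagger B)$. The formulas for rank one perturbations give \eqref{DN} and the expression for $F$, with
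\[
D(s)=\det(s-c^2+BB^\dagger),\qquad N(s)/D(s)=w^\dagger(s-c^2+BB^\dagger)^{-1}w .
\]
These functions encode the eigenvalues of $BB^\dagger$ and the lengths of the projections of $w$ on its eigenspaces. By the singular value decomposition, these data classify $(B,w)$ under $U(n)\times U(n)$.
\end{proof}

From now on $\chi$ is even. Then $\chi(x)=\chi(-x)=D(c^2)=\det BB^\dagger\geq0$, and
\begin{equation}\label{phi}
N(\zeta^2)=\frac{\chi(z+2\kappa)-\chi(z)}{2(z+\kappa)},\qquad F=\frac\varphi\chi\quad\text{with}\quad\varphi(z):=(z+x)N(\zeta^2).
\end{equation}
``Root'' will always mean a root of $\chi$, and $\#I$ is the number of roots in an interval $I$, with multiplicity.

Let $E_a$ be the generalized eigenspace of a root $a$, and $\Pi_a$ the spectral projection on it. We have $[E_a,E_b]=0$ unless $b=\bar a$. Consider a Jordan block of size $k$ with real eigenvalue $b$, on which $[\ ,\ ]$ is non-degenerate. Its \emph{sign} is the sign of $[f,(A-b)^{k-1}f]$, which is the same for all generators $f$ \cite{GLR}. If $E_b$ is a single block, we denote its sign by $\sigma(b)$.

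\begin{lemma}\label{struct}
Let $(A,w)$ be a pair and let $\cC$ be the span of the vectors $A^jw$.

(a) Both $\cC$ and $\cC^\perp$ are invariant under $A$ and $Q$. For a root $a$ of multiplicity $k$,
\[
d_a:=\dim(E_a\cap\cC^\perp)=\min(k,\operatorname{ord}_a\varphi).
\]
If $d_a<k$, then $E_a\cap\cC$ is a single block. For real $a$ its sign is that of the leading Laurent coefficient of $F$ at $a$, which for $a\ge0$ is $(-1)^{\#(a,a+2\kappa]}$.

(b) The space $\cC^\perp$ is an orthogonal sum of invariant lines, on which $Q=\pm1$ and $A+\kappa=\pm c$, and invariant planes, on which $Q=\diag(1,-1)$ and $A+\kappa=\left[\begin{smallmatrix}c&s\\-s&-c\end{smallmatrix}\right]$ with $s>0$. In particular, $A$ is diagonalizable on $E_a\cap\cC^\perp$ unless $a=-\kappa$ and $c\ne0$. In that case this space is a sum of blocks of size two and sign $\sgn c$.
\end{lemma}

\begin{proof}
The relation $QA=-(A+2\kappa)Q+2c+2ww^\dagger$ shows inductively that $QA^jw\in\cC$. Since $A^\dagger=QAQ$, the invariance statements follow. The form $[\ ,\ ]$ is thus non-degenerate on $\cC$, so the reduced denominator of $F=[w,(z-A)^{-1}w]$ is the characteristic polynomial of $A|_\cC$. The leading Laurent coefficient at a real $a$ is $[f,(A-a)^{k-d_a-1}f]$ with $f=\Pi_aw$. For $a\geq0$ its sign is that of $\chi(z+2\kappa)/\chi(z)$ just to the right of $a$, by \eqref{phi}. Part (b) is the singular value decomposition of $B$ on $\cC^\perp$, where $w^\dagger$ vanishes.
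\end{proof}

We record two more identities. If $Af=af$, then \eqref{pair} gives
\begin{equation}\label{ev}
(\re a+\kappa)|f|^2=c[f,f]+|w^\dagger f|^2 .
\end{equation}
For a triple, $R$ commutes with $A^2$. On the sum of the $E_a$ with $a\ne0$ we put $S=R+yA^{-1}$. This operator is self-adjoint for $[\ ,\ ]$, anticommutes with $A$, and satisfies $S^2=1-y^2A^{-2}$. Hence it maps $E_a$ to $E_{-a}$, and for $a\ne\pm y$ the two spaces have the same Jordan type. For $b>0$ and $f\in E_b$,
\begin{equation}\label{star}
[Sf,(A+b)^jSf]=(-1)^j\,[f,(1-y^2A^{-2})(A-b)^jf].
\end{equation}

\section{Lax spectrum and level sets}

Let $\chi$ be a real, even, monic polynomial of degree $2n$. We list its real roots, with multiplicity, as $a_1\ge\dots\ge a_{2r}$, so that $a_r\geq0$. Roots greater than $\kappa$ are called \emph{outer}, and roots in $(0,\kappa]$ are called \emph{inner}. Roots off both axes come in \emph{quartets} $\pm a,\pm\bar a$.

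\begin{definition}\label{adm}
The polynomial $\chi$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] Every non-real root obeys $|\re a|\le\kappa$, and it is simple in case of equality.
\item[(A2)] For $1\le j<r$ we have $a_{j+1}\le|a_j-2\kappa|$, and $a_{j+1}>a_{j+2}$ in case of equality.
\item[(A3)] There is no root in $(y,x)$, and neither $x$ nor $y$ is a multiple root. The number $\#[x,\infty)$ is even, and if it is positive then $a_1+a_2\le2\kappa$.
\end{itemize}
Let $\omega(\chi)$ be the number of quartets with $|\re a|=\kappa$, plus the number of equalities in (A2), plus the number of roots among $x,y$. Let $\alpha(\chi)$ be the number of distinct roots with $\re a>0$ and $\im a\ge0$. For $j\le r$ put
\[
\sigma_j=(-1)^{|\{i<j\,:\ a_i<a_j+2\kappa\}|}.
\]
\end{definition}

\begin{lemma}\label{nec}
The polynomial $\chi$ of every triple is admissible.
\end{lemma}

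\begin{proof}
\emph{Step 1: non-real roots.} The form $[\ ,\ ]$ vanishes on $E_a$. So \eqref{ev} gives $\re a\ge-\kappa$, and $|\re a|\le\kappa$ by evenness. Let $\re a=-\kappa$. Then $w^\dagger f=0$ for all eigenvectors $f\in E_a$. If such an $f$ were of the form $(A-a)g$, then \eqref{pair} would give $|f|^2=f^\dagger(A+A^\dagger+2\kappa)g=0$. Hence $A$ is diagonalizable on $E_a$, and so on $E_{-a}$. By \eqref{ev}, $w^\dagger$ is injective on $E_{-a}$. This proves (A1).

\emph{Step 2: outer roots.} Let $b$ be outer. By \eqref{ev}, $c[f,f]<0$ for the eigenvectors at $-b$, and $b\le\kappa+|c|$. An eigenvector in the range of $A+b$ would have $[f,f]=0$. Therefore
\begin{equation}\label{outer}
c\ne0,\qquad A=-b\ \text{ on }E_{-b},\qquad c[\ ,\ ]\text{ is negative definite on }E_{-b}.
\end{equation}

Suppose $c<0$. Then $y<b\le2\kappa-x$, so $b+2\kappa$ is not a root and $E_b$ is a single block. By \eqref{star} it is positive definite. Thus $b$ is simple and $\#(b,\infty)$ is even. It follows that there is at most one outer root.

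Suppose $c>0$. The space $E_{a_1}$ is a single block of sign $+1$, of size $k$ say. If $a_1\ne y$, then $k=1$, and \eqref{star} gives $a_1<y$. If $a_1=y$ and $k\ge2$, apply \eqref{star} with $j=k-2$ to a generator. The right side is non-zero, and it is positive for $k=2$. The left side is zero for $k>2$ and non-positive for $k=2$. So in all cases $a_1$ is simple and $a_1\le y$.

For any other outer root $b$, \eqref{star} shows that $E_b$ is positive definite. Assume inductively that the roots above $b$ are simple and at least $2\kappa$ apart. Then $\#(b,b+2\kappa]\le1$. If this number is $0$, then $E_b$ is a single block, so $b$ is simple. If it is $1$, then $F$ has no pole at $b$, by positivity and Lemma \ref{struct}(a). This means that the root in question is $b+2\kappa$ and that $b$ is simple.

In summary, \emph{outer roots are simple and at least $2\kappa$ apart. For $c>0$ they are at most $y$, for $c=0$ there is none, and for $c<0$ there is at most one, which is at most $2\kappa-x$.} In particular $\#(\kappa,3\kappa]\le1$.

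\emph{Step 3: multiplicities of inner roots.} Let $b$ be inner, of multiplicity $k$. By \eqref{phi}, $d_b>0$ exactly when $2\kappa+b$ is a root, and then $d_b=1$ and $y\ge2\kappa+b$. Likewise, $d_{-b}>0$ exactly when $b=x$, or $b<\kappa$ and $2\kappa-b$ is a root, or $b=\kappa$ and $k\ge2$.

(i) \emph{If $b=y$, then $k=1$.} By Step 2 there is no root in $[2\kappa-y,\infty)\setminus\{y\}$, so $E_y$ is a single block of some sign $\sigma(y)$. Let $f$ generate it and suppose $k\ge2$. From \eqref{star},
\[
[Sf,(A+y)^{k-1}Sf]=0,\qquad \sgn\,[Sf,(A+y)^{k-2}Sf]=(-1)^k\sigma(y).
\]
If $E_{-y}$ is a single block, the first equation puts $Sf$ in the range of $A+y$, which contradicts the second. Otherwise $y=\kappa$, $c>0$, $\sigma(y)=1$ and $k\geq3$. By Lemma \ref{struct}, $E_{-y}$ then consists of positive blocks of size two and at most one further block, of size at most $k-2$. The second bracket is zero for $k>3$ and non-negative for $k=3$, again a contradiction.

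(ii) \emph{If $b\ne y$ and $d_b+d_{-b}>0$, then either $k=1$, or $b=\kappa$, $k=2$, $c\ne0$ and $d_b=0$.} Suppose first that one of $d_{\pm b}$ vanishes. Then both $E_{\pm b}$ are single blocks, one of them lies in $\cC^\perp$, and Lemma \ref{struct}(b) gives the claim.

If both are positive, then $x>y\geq 2\kappa+b$ and $\#(\kappa,3\kappa]=1$, which leaves only $b=\kappa$, $k\ge2$. Now $E_\kappa$ is the sum of a line and a negative block of size $k-1$, while $E_{-\kappa}$ contains a positive block of size two. So $k=3$ and $[f,(A-\kappa)f]\le0$ on $E_\kappa$. As $y>\kappa$, \eqref{star} gives $[g,(A+\kappa)g]\le0$ on $E_{-\kappa}$, contradicting the presence of the positive block.

\emph{Step 4: positions of inner roots.} Put $\nu(b)=\#(2\kappa-b,2\kappa+b)\in\{0,1\}$. We claim that $\nu(b)=0$ and $b\notin(y,x)$. If $b\in\{x,y\}$, or if $2\kappa+b$ or $2\kappa-b$ is an outer root, this follows directly from Step 2.

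In the remaining cases either $d_{\pm b}=0$, or $b=\kappa$, $k=2$, $c\neq0$ and $d_b=0$. We have $\sigma(b)=(-1)^{\#(b,b+2\kappa)}$. The leading coefficient of \eqref{phi} at $-b$, or Lemma \ref{struct}(b) for the double root $\kappa$, gives $\sigma(-b)=(-1)^{k+\#(b,2\kappa-b]}\sgn(x-b)$. Hence
\begin{equation}\label{sQ}
\sigma(b)\sigma(-b)=(-1)^{k+\nu(b)}\sgn(x-b).
\end{equation}
On the other hand, \eqref{star} with $j=k-1$ gives
\begin{equation}\label{sR}
\sigma(b)\sigma(-b)=(-1)^{k-1}\sgn(b-y).
\end{equation}
Thus $(-1)^{\nu(b)}(b-x)(b-y)>0$. If $\nu(b)=1$, then $y<b<x$. This is impossible, since Step 2 gives $y>\kappa\geq b$ for $c>0$, and $b>2\kappa-a_1\ge x$ for $c<0$. The claim follows.

\emph{Step 5: the root $0$.} Let $y>0$ and $Af=0$. Then $f=-ARf/2y$, so $[f,f]=0$, and \eqref{ev} gives $w^\dagger f\ne0$ for $f\neq0$. Hence $d_0=0$, that is, $2\kappa$ is not a root. For $y=0$, Step 2 shows that $2\kappa$ is not a root, so $E_0$ would be a single block of even size $k$. But $R$ maps generators to generators and $[Rf,A^{k-1}Rf]=-[f,A^{k-1}f]$. So $0$ is not a root when $y=0$.

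\emph{Step 6: conclusion.} The equation $\nu(b)=0$ says that $b\le|a-2\kappa|$ for all outer roots $a$. Together with Step 2 this gives the inequalities in (A2), which are automatic for $a_j\leq\kappa$. The cases of equality are settled by Steps 2, 3 and 5. In (A3) only the parity of $\#[x,\infty)$ remains to be shown. If $x$ is not a root, it follows from $\chi(x)>0$. If $x$ is a root, it is simple and inner, and $E_{-x}=\ker B$ has sign $-1$. Then \eqref{sR} gives $\sigma(x)=-1$, so $\#(x,\infty)$ is odd.
\end{proof}

\begin{lemma}\label{suf}
Every admissible $\chi$ belongs to a pair, and $A$ has one Jordan block for each root. If $b=a_j\ge0$ with $j$ minimal, then $\sigma(b)=\sigma_j$. Relation \eqref{sR} holds for the positive roots $b\ne y$, and $\sigma(-y)=-\sigma(y)$ if $y$ is a root.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the set of even $\chi$ such that $\chi(x)\ne0$ and no two roots differ by $2\kappa$, except possibly simple roots $\pm\kappa$. On $\mathcal U$ the polynomials $D,N$ are coprime and $D(c^2)\ne0$. Hence the condition of Lemma \ref{inv} is both open and closed in $\mathcal U$.

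The polynomials with all roots in $\ri\bR\setminus\{0\}$ form a connected subset of $\mathcal U$. It contains the polynomial of \eqref{lax} for large, well separated positive momenta, because the roots are then close to $\pm\ri p_j$ and symmetric under $a\to-\bar a$. So all these polynomials belong to pairs.

An admissible $\chi$ with $\omega(\chi)=0$ lies in $\mathcal U$, and it can be joined to this subset within $\mathcal U$. First move the quartets horizontally to the imaginary axis. Next move the roots in $[0,y)$, lowest first, down to $0$ and then along the imaginary axis. Finally take the two lowest roots above $x$, merge them at their mean, which is less than $\kappa$, and move them off the real axis and over to the imaginary axis. Repeat this until no real root is left. Throughout, the other roots follow by symmetry and the inequalities in (A1), (A2) stay strict. Thus $\chi$ belongs to a pair.

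A general admissible $\chi$ is a limit of admissible $\chi_\delta$ with $\omega=0$. To obtain them, move the quartets slightly inwards, replace each positive $a_j\ne x$ by $a_j-j\delta$, and replace a root $x$ by $x+\delta/2$. This does not change the $\sigma_j$. By Lemma \ref{inv}, a subsequence of the corresponding pairs converges to a pair for $\chi$.

By (A1)--(A3), $\varphi$ does not vanish at any multiple root, with the exception of a double root $-\kappa$, for which $c\neq0$. In both cases Lemma \ref{struct} gives a single block. It also gives $\sigma(b)=\sigma_j$ for multiple roots $b\geq0$. Moreover, \eqref{sQ} applies to multiple inner roots, with $\nu(b)=0$ and $b\notin[y,x]$, and so it implies \eqref{sR}.

If $\omega(\chi)=0$, the same argument covers the simple inner roots. For outer roots we then have $\sigma(b)=\sigma_j=1$, and $\sigma(-b)=-\sgn c$ by \eqref{outer}, whose proof did not involve $R$. This is \eqref{sR}, because $b<y$ forces $c>0$ and $b>x$ forces $c<0$. Finally, the sign at a simple real eigenvalue is locally constant. So for $\omega(\chi)>0$ the statements on simple roots are inherited from $\chi_\delta$.
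\end{proof}

\begin{theorem}\label{main}
A polynomial $\chi$ occurs as $\det(z-A)$ on $M_m$ if and only if it is admissible and signs $\eta_a=\pm1$ can be assigned to its distinct roots $a\in\ri\bR_{>0}$ in such a way that
\begin{equation}\label{charge}
2m-n=\sum_{a\text{ of odd multiplicity}}\eta_a\ -\ \sum_{j=1}^r\sigma_j .
\end{equation}
The level set of $\chi$ in $M_m$ is a disjoint union of orbits, one for each such assignment. Each of them is diffeomorphic to
\[
(S^1)^{\alpha(\chi)-\omega(\chi)}\times\bR^{\,n-\alpha(\chi)} .
\]
In particular, $dH_1,\dots,dH_n$ have rank $n-\omega(\chi)$ on the level set.
\end{theorem}

\begin{proof}
By the preceding lemmas we may fix an admissible $\chi$ and its pair. We must find all $R$, pass to equivalence classes, and compute $m$.

\emph{Solving for $R$.} Since $A$ has a cyclic vector, we identify $V$ with $\bC[z]/(\chi)$ and $A$ with multiplication by $z$. Write $\bar f(z)=\overline{f(\bar z)}$. Then $[f,g]=\sum\Res\bar fg\psi/\chi$ for some real polynomial $\psi$ coprime to $\chi$, and $\sigma(b)$ is the sign of the leading coefficient of $\psi/\chi$ at $b$. The equation $AR+RA=-2y$ determines $R$ from the polynomial $R1$. Its general solution is the divided difference operator
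\begin{equation}\label{R}
(Rf)(z)=\frac{\rho(z)f(-z)-yf(z)}{z},\qquad\rho=y+z\,R1 ,
\end{equation}
of the kind familiar from graded Hecke algebras. Put $\tau=\rho\psi$ and $K(z)=(y^2-z^2)\psi(z)\psi(-z)$. One computes
\begin{align*}
R^2f&=\frac{y^2-\rho(z)\rho(-z)}{z^2}\,f,\\
[f,Rg]-[Rf,g]&=\sum\Res\bar f(z)g(-z)\frac{\tau(z)-\bar\tau(-z)}{z\chi(z)} .
\end{align*}
So the other conditions in \eqref{triple} read
\begin{equation}\label{cong}
\tau(z)\tau(-z)\equiv K(z)\pmod{z^2\chi},\qquad\bar\tau(z)\equiv\tau(-z)\pmod{z\chi}.
\end{equation}
They hold automatically at $z=0$ if $\chi(0)\ne0$. They split into conditions on the jets of $\tau$ at the roots, and the jet at $a$ determines those at $-a$ and $\pm\bar a$. For a root of multiplicity $k$ the solutions are as follows.
\begin{itemize}
\item At a root of a quartet, $\tau$ is any invertible jet. This gives $\bC^*\times\bC^{k-1}$.
\item At $a\in\ri\bR_{>0}$, it is any invertible jet that is real on $\ri\bR$. This gives $\bR^*\times\bR^{k-1}$.
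\item At $0<b\ne y$ the equation is $\tau\bar\tau=K$. Relation \eqref{sR} is equivalent to $K(b)>0$, so we obtain $S^1\times\bR^{k-1}$.
\item At the simple root $y$, the only solution is $\tau=0$.
\item At $0$ we have $y>0$, and $\tau=y\psi(0)\sqrt{K/K(0)}\,e^{\ri\vartheta}$ with $\vartheta$ real, odd and of degree less than $k$. This gives $\bR^{k/2}$.
\end{itemize}
The joint flow multiplies $\tau$ by $e^{2\ri\vartheta}$, with an arbitrary real odd polynomial $\vartheta$. By Hermite interpolation it is transitive on each connected component of the solution set. The components are labelled by one sign for each distinct root in $\ri\bR_{>0}$. Each is isomorphic to $(S^1)^{\alpha-\iota}\times\bR^{n-\alpha}$, where $\iota=1$ if $y$ is a root and $\iota=0$ otherwise.

\emph{Equivalence.} The level set is the quotient of the solution set by the stabilizer of the pair. The stabilizer fixes $\cC$ pointwise. The summands in Lemma \ref{struct}(b) have disjoint spectra, since $A$ has one block per root. So the stabilizer is a torus, with one circle for each summand.

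The eigenvalues on $\cC^\perp$ are the common zeros of $\chi$ and $\varphi$, which allows us to list the summands. A quartet with $\re a=-\kappa$ gives a plane with eigenvalues $a,\bar a$. An equality in (A2) gives a plane with eigenvalues $-a_j$ and $a_j-2\kappa$, and a root $x$ gives a line with eigenvalue $-x$. The only exception is $a_1=2\kappa-x$, $a_2=x$, where the equality and the root $x$ together give two lines. Hence the torus has dimension $\omega-\iota$. Its elements are polynomials in $A$, so it acts on each component by translations, and it acts freely by Lemma \ref{slice}. This gives the stated orbits.

\emph{The value of $m$.} The form $h(f,g)=[f,Rg]$ has the matrix $\Lambda^{-1}$. So its signature, the number of positive minus the number of negative squares, is $2(2m-n)$. The subspaces belonging to different sets $\{\pm a,\pm\bar a\}$ are $h$-orthogonal, and we add up their signatures.

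A quartet contributes $0$, since $h$ vanishes on the half-dimensional subspace $E_a\oplus E_{-a}$.

For imaginary $a$, and for $a>y$, the operator $S-tyA^{-1}$ is invertible for $0\le t\le1$, its square being $1-(1-t^2)y^2A^{-2}$. We may thus replace $R$ by $S$. For $a>y$ the resulting form vanishes on $E_a$, and the contribution is $0$. For imaginary $a$ the spaces $E_{\pm a}$ become orthogonal. On each of them the form is anti-triangular in a Jordan basis, and the two signatures agree because $1-y^2/a^2>0$. Their common value is $0$ for even $k$. For odd $k$ it is $\pm1$ and changes sign with $\tau$, and we take it as the label $\eta_a$. The contribution is then $2\eta_a$.

For $0<b\le y$ we deform $R$ through the invertible operators $tS-yA^{-1}$ to $-yA^{-1}$. The contribution is $0$ for even $k$, and $\sigma(-b)-\sigma(b)=-2\sigma(b)$ for odd $k$. By Lemma \ref{suf}, it equals $-2\sum_{a_j=b}\sigma_j$ in both cases.

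For the root $0$, take $\tau$ to be the analytic germ displayed above, and replace the factor $z^k$ of $\chi$ by $\prod_{i=1}^{k/2}(z^2-i\delta)$. On the local factor, \eqref{R} then defines a continuous family of non-degenerate Hermitian forms. For small $\delta>0$ the new positive roots are simple and less than $y$, with alternating signs starting from $\sigma(0)$. So the contribution is $-2\sum\sigma_j$, summed over $j\leq r$ with $a_j=0$.

Finally, the $\sigma_j$ with $a_j\ge x$ alternate and add up to zero. This proves \eqref{charge}.
\end{proof}

For example, take $n=2$, $m=1$, $y=0$ and $x<\kappa$. The roots $a_1=2\kappa-x$, $a_2=x$ have $\alpha=\omega=2$. They describe an equilibrium of energy $-\kappa^2-(\kappa-x)^2$, in which a pair of opposite charges is bound to a repulsive origin.

\section{Action-angle variables}

Call an admissible $\chi$ \emph{regular} if its roots are simple and $\omega(\chi)=0$. The corresponding set $M_m^{\rm reg}$ is open and dense in $M_m$. Indeed, it is the set where the discriminant of $\chi$, the resultant of $\chi$ and $\varphi$, and $\chi(y)$ are all non-zero, and it contains the points with large, well separated positive momenta. For each root $a$ define
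\begin{align}
u(a)&=\kappa^{-1}w^\dagger\Pi_aSw=\kappa^{-1}w^\dagger\Pi_a\Lambda\Pi_{-\bar a}^\dagger w,\label{u}\\
W(a)&=\Bigl(1-\frac{x^2}{a^2}\Bigr)\Bigl(1-\frac{y^2}{a^2}\Bigr)\prod_{b\ne\pm a}\Bigl(1-\frac{4\kappa^2}{(a-b)^2}\Bigr),
\end{align}
where $b$ runs over the roots.

\begin{theorem}\label{aa}
The map $(q,p)\mapsto(\chi,u)$ is a bijection from $\bigsqcup_mM_m^{\rm reg}$ onto the set of regular $\chi$ equipped with a function $u$ on the roots such that
\begin{equation}\label{urel}
u(a)u(-a)=W(a),\qquad\overline{u(a)}=u(-\bar a).
\end{equation}
The number $m$ is given by \eqref{charge} with $\eta_a=\sgn u(a)$. Write the roots locally as $\pm\ri\lambda_j$, and put $u(\pm\ri\lambda_j)=W(\ri\lambda_j)^{1/2}e^{\pm2\theta_j}$. Then
\begin{equation}\label{darb}
\sum_jdp_j\wedge dq_j=\sum_jd\lambda_j\wedge d\theta_j,\qquad H_l=\frac1{2l}\sum_j\lambda_j^{2l},
\end{equation}
and
\begin{equation}\label{dual}
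\sum_j\eps_j\cosh2q_j=\sum_jW(\ri\lambda_j)^{1/2}\cosh2\theta_j+\frac{xy}{4\kappa^2}\Bigl(\prod_j\Bigl(1+\frac{4\kappa^2}{\lambda_j^2}\Bigr)-1\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
For regular $\chi$ we have $\cC^\perp=0$. So the stabilizer is trivial and $w$ can serve as the cyclic vector, which gives $\psi=\varphi$. Then $u(a)=\tau(a)/(\kappa a\chi'(a))$, and
\[
\varphi(a)=2\kappa(a+x)\prod_{b\ne\pm a}(a+2\kappa-b)
\]
turns \eqref{cong} into \eqref{urel}. For imaginary $a$ we have $\kappa u(a)=[\Pi_{-a}w,S\Pi_{-a}w]$, so $\eta_a=\sgn u(a)$. This proves the first two assertions.

By \eqref{flow}, $\{\theta_j,H_l\}=\lambda_j^{2l-1}$. The formula for $H_l$ is clear, and since the $\lambda_j^2$ are distinct and non-zero we obtain $\{\lambda_j,\lambda_k\}=0$ and $\{\theta_j,\lambda_k\}=\delta_{jk}$. By the Jacobi identity, $\{\theta_j,\theta_k\}$ is constant on orbits.

Time reversal $T:(q,p)\mapsto(q,-p)$ acts on standard triples by complex conjugation. It therefore fixes $\chi$ and sends $u(a)$ to $\overline{u(\bar a)}=u(-a)$. For imaginary $a$ we have $W(a)>0$, since the factors for $b$ and $-\bar b$ are conjugate and those for imaginary $b$ are positive. So $T$ keeps the signs $\eta_a$ and preserves every orbit. But $T$ reverses the Poisson bracket and the $d\theta_j$, hence it changes the sign of $\{\theta_j,\theta_k\}$. This bracket is therefore zero, and \eqref{darb} follows.

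Multiply $AQ+QA+2\kappa Q=2c+2ww^\dagger$ by $S$, and separately by $A^{-1}$, and take traces. As $S$, $Q$ and $A^{-1}$ are traceless, we get $\tr SQ=\sum_au(a)$ and $\tr A^{-1}Q=-F(0)/\kappa$. Inserting these into $\tr\Lambda=\tr SQ-y\tr A^{-1}Q$ and using \eqref{phi} gives \eqref{dual}.
\end{proof}

The right side of \eqref{dual} is the rational van Diejen Hamiltonian, in the form found in \cite{P12} for the repulsive model. Here its positions $\lambda_j$ may be complex, and their range is given by Theorem \ref{main}. For real $\lambda_j$ we choose the square root with the sign $\eta_{\ri|\lambda_j|}$, so that $\theta_j$ is real. A quartet gives two conjugate pairs $(\lambda,\theta)$, and a positive root $a$ gives the action $a/2$ with angle $\arg u(a)$.

\section{Bound states and scattering}

We now consider the flow of $H$, for arbitrary initial data. The numbers $\eps_je^{\pm2q_j(t)}$ are the eigenvalues of
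\[
\Lambda(t)=e^{tJ}\Lambda e^{tJ^\dagger}=R(t)Q,\qquad R(t)=e^{tJ}Re^{-tJ}.
\]
We attach to $\chi$ a list of $n$ pairs $(v,\mu)$ as follows, where $i=1,\dots,k$ in each case.
\begin{itemize}
\item A root $a$ of multiplicity $k$ with $\im a>0$ gives $(\im a,\frac{k+1}2-i)$.
\item A positive root of multiplicity $k$ gives $(0,|\frac{k+1}2-i|)$.
\item A root $0$ of multiplicity $2k$ gives $(0,i)$.
\end{itemize}

\begin{theorem}\label{growth}
Arrange these pairs in decreasing lexicographic order. For every solution, the $j$-th largest particle coordinate equals
\[
v_j|t|+\mu_j\log|t|+O(1)\qquad\text{as }t\to\pm\infty .
\]
\end{theorem}

\begin{proof}
By time reversal it suffices to let $t\to+\infty$. The $e^{2q_j(t)}$ are the $n$ largest singular values $s_j$ of $R(t)$. The numbers $\max(1,s_j)$ change only by bounded factors if we add a bounded matrix, or multiply by a fixed invertible one. So we may treat the subspaces $E_a+E_{-a}$ separately.

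If $\mathcal N$ is a nilpotent block of size $k$, then $e^{t\mathcal N}$ is, in a suitable basis, the $(k-1)$-st symmetric power of $\left[\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right]$. Its singular values thus have the orders $t^{k+1-2i}$, $i=1,\dots,k$.

Away from $E_0$ we have $R(t)=e^{2tJ}S-yA^{-1}$. For $a\ne\pm y$ the map $S$ is invertible, and $E_a$ contributes the orders $e^{2t\im a}t^{k+1-2i}$. The simple roots $\pm y$ give bounded contributions.

On $E_0=\bC[z]/(z^{2k})$ the operator $R(t)$ is \eqref{R} with $\rho$ replaced by $\rho e^{-2\ri tz}$, and $\rho(0)=y\ne0$. Consider the matrix of multiplication by $\rho e^{-2\ri tz}$ on $\bC[z]/(z^{2k+1})$ in the monomial basis. Its first row and last column are bounded. Deleting them gives $R(t)$, up to a bounded term and the fixed map $f(z)\mapsto f(-z)$. So the unbounded singular values have the orders $t^{2k},t^{2k-2},\dots,t^2$. Collecting the $n$ largest orders proves the theorem.
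\end{proof}

\begin{corollary}\label{bound}
A solution is bounded if and only if all roots are real and simple. Put $d=n-2m$. Bounded solutions exist if and only if either
\[
d\ge1\ \text{ and }\ y>2\kappa(d-1),\qquad\text{or}\qquad d=0\ \text{ and }\ (y>0\text{ or }x<\kappa).
\]
In these cases every real-analytic integral of $H$ is functionally dependent on $H_1,\dots,H_n$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{growth} and energy conservation. For such roots \eqref{charge} reads $d=\sum\sigma_j$. Let $k$ be maximal with $a_i-a_{i+1}\ge2\kappa$ for all $i<k$. By (A2), $\sigma_1=\dots=\sigma_k=1$ and the later signs alternate. So $d\in\{k-1,k\}$, and $d\geq0$.

If $d\ge2$, then $y\ge a_1>2\kappa(d-1)$ by (A3). If $y=0$, all positive roots are at least $x$, so $d=0$ and $2x<a_1+a_2\le2\kappa$. This proves necessity.

Conversely, for $d\ge1$ take $a_d>\dots>a_n>0$ small, and take $a_i-a_{i+1}$ slightly larger than $2\kappa$ for $i<d$. For $d=0$ take distinct small roots if $y>0$, and distinct roots in $(x,\kappa)$ if $x<\kappa$. These choices form open sets of regular polynomials, whose level sets are $n$-tori with $u(a_j)$ rotating as $e^{-2\ri a_jt}$. For a dense set of them the trajectories are dense in the tori. An integral of $H$ is thus constant on all these tori, and the dependence extends to $M_m$ by analyticity.
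\end{proof}

This contrasts with the repulsive model, which is maximally superintegrable \cite{AFG}.

To sharpen Theorem \ref{growth}, let $\gamma_1>\gamma_2>\cdots$ be the distinct imaginary parts of the roots. Let $L_i$ be the sum of the $E_a$ with $\im a=\gamma_i$, with spectral projection $\Pi^{i}$. Put $X_i=L_1+\dots+L_i$, and let $P_i$ be the orthogonal projection on $V_i=X_i\cap X_{i-1}^\perp$. For $\gamma_i\ge0$ define the \emph{outgoing cluster}
\begin{equation}\label{cluster}
A_i=P_iA|_{V_i},\qquad w_i=P_iw,\qquad\Delta_i=P_i\Pi^i\Lambda(\Pi^i)^\dagger|_{V_i}.
\end{equation}
The map $P_i:L_i\to V_i$ is an isomorphism that intertwines $A$ and $A_i$. We have $\Pi^i\Lambda(\Pi^j)^\dagger=\Pi^iR\,\Pi^{j^*}Q$, where $\gamma_{j^*}=-\gamma_j$. This block vanishes unless $\gamma_i=\pm\gamma_j$. For $i=j$ it has rank $\dim L_i$, so $\Delta_i$ is invertible.

If $\gamma_i>0$, the form $[\ ,\ ]$ vanishes on $X_i$, and \eqref{pair}, \eqref{triple} give
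\[
A_i+A_i^\dagger+2\kappa=2w_iw_i^\dagger,\qquad A_i\Delta_i+\Delta_iA_i^\dagger=0 .
\]
As in Lemma \ref{slice}, $\Delta_i$ has simple eigenvalues $\eps_je^{2q_j}$, and in its eigenbasis $A_i$ has the diagonal entries $\ri p_j$ and the off-diagonal entries \eqref{lax} with $Q=0$. By second order perturbation theory (cf.\ \cite{OR,R94}), the eigenvalues of
\[
\Delta_i(t)=e^{-\ri tA_i}\Delta_ie^{\ri tA_i^\dagger}
\]
then describe a solution of Calogero's model on the line, with Hamiltonian $\frac12\sum p_j^2+\kappa^2\sum_{j<k}\cV_{\eps_j\eps_k}(q_j-q_k)$.

If $\gamma_i=0$, then $X_i=(QX_{i-1})^\perp$. So $V_i=(X_{i-1}+QX_{i-1})^\perp$ is $Q$-invariant of type $(r,r)$, and $P_i:L_i\to V_i$ preserves $[\ ,\ ]$ and carries $R$ to $\Delta_iQ$. Hence $(A_i,\Delta_iQ,w_i)$ is a triple, and $\Delta_i(t)$ describes a solution of \eqref{H} with $r$ particles.

For regular $\chi$ and a root with $\im a\ge0$, let $u^+(a)$ be the last expression in \eqref{u}, evaluated for the cluster containing $a$. Let $u^-(a)$ be the same quantity for the time-reversed solution. The spectrum of a cluster and its numbers $u^+(a)$ determine it. For $\gamma_i=0$ this is Theorem \ref{aa}. For $\gamma_i>0$, the eigenvectors $f_a$ of $A_i$ normalized by $w_i^\dagger f_a=1$ satisfy $f_a^\dagger f_b=2/(\bar a+b+2\kappa)$, and $\Delta_i=\kappa\sum_au^+(a)f_af_{-\bar a}^\dagger$.

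\begin{theorem}\label{scat}
For every solution there is a $\delta>0$ such that, as $t\to+\infty$, the positions of the particles of each charge agree up to $O(e^{-\delta t})$ with those in the union of the cluster solutions \eqref{cluster}. If $\chi$ is regular, then
\begin{equation}\label{wave}
u^\pm(a)=u(\pm a)\prod_{\im b>\im a}\Bigl(1-\frac{4\kappa^2}{(a-b)^2}\Bigr)^{-1}.
\end{equation}
Hence the scattering has the factorized form
\begin{equation}\label{S}
u^+(a)u^-(a)=\Bigl(1-\frac{x^2}{a^2}\Bigr)\Bigl(1-\frac{y^2}{a^2}\Bigr)\prod_{b\ne\pm a}\Bigl(1-\frac{4\kappa^2}{(a-b)^2}\Bigr)^{s(a,b)},
\end{equation}
where $s(a,b)=-1$ if $\im b>\im a$, and $s(a,b)=1$ otherwise.
\end{theorem}

\begin{proof}
Use block matrices for $V=\bigoplus V_i$, with $A_i$ defined by \eqref{cluster} for all $i$. The matrix $Z=(\sum_iP_i\Pi^i)^{-1}$ is block upper unipotent, and $A=Z(\bigoplus A_i)Z^{-1}$. With $Y=\bigoplus e^{-\ri tA_i}$ and $\tilde\Lambda=Z^{-1}\Lambda(Z^{-1})^\dagger$ we have $\Lambda(t)=ZY\tilde\Lambda Y^\dagger Z^\dagger$.

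The invertible matrix $\tilde\Lambda$ has invertible diagonal blocks, and its other non-zero blocks are in the positions $(i,i^*)$. So all its leading block minors are invertible. Thus $\tilde\Lambda=C\Delta C^\dagger$ with $C$ block lower unipotent and $\Delta$ block diagonal, and for $\gamma_i\ge0$ the blocks of $\Delta$ are the $\Delta_i$. Every Hermitian matrix near $\tilde\Lambda$ can be written as $C'\Delta C'^\dagger$, with a block lower triangular $C'$ that depends smoothly on it and equals $C$ at $\tilde\Lambda$.

Since the $\gamma_i$ decrease, $Y^{-1}ZY=1+O(e^{-\delta t})$. It follows that
\[
\Lambda(t)=Y\,C(t)\Delta C(t)^\dagger\,Y^\dagger,\qquad C(t)=C+O(e^{-\delta t}),
\]
with $C(t)$ block lower triangular. Put $G=YC(t)Y^{-1}$. Its blocks below the diagonal decay exponentially, and conjugation within a diagonal block produces only polynomial growth. So $G=1+O(e^{-\delta t})$ with a smaller $\delta$, and $\Lambda(t)=G\,(Y\Delta Y^\dagger)\,G^\dagger$.

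By Ostrowski's theorem \cite[Theorem 4.5.9]{HJ}, the ordered eigenvalues of $\Lambda(t)$ are those of $Y\Delta Y^\dagger$ multiplied by factors lying between the extreme eigenvalues of $GG^\dagger$. The blocks with $\gamma_i>0$ have exponentially large eigenvalues, and those with $\gamma_i<0$ have exponentially small ones. The spectra of $\Lambda(t)$ and of the block with $\gamma_i=0$ are both invariant under inversion. Comparing, for each sign, the half of the eigenvalues with larger modulus proves the first claim.

Now let $\chi$ be regular, and let $Af=af$ with $\im a=\gamma_i\ge0$. Let $f',w'$ be the orthogonal projections of $f,w$ on $X_{i-1}$, and put $A'=A|_{X_{i-1}}$. As $[X_{i-1},X_i]=0$, \eqref{pair} gives
\[
(A'^\dagger+a+2\kappa)f'=2w'(w^\dagger f),\qquad A'+A'^\dagger+2\kappa=2w'w'^\dagger .
\]
Hence $w^\dagger P_if=w^\dagger(f-f')=\beta(a)\,w^\dagger f$, where
\[
\beta(a)=1-2w'^\dagger(A'^\dagger+a+2\kappa)^{-1}w'=\frac{\det(a-A')}{\det(a+2\kappa+A'^\dagger)}=\prod_{\im b>\im a}\frac{a-b}{a-b+2\kappa}.
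\]
The last step uses the symmetry $b\to-\bar b$ of the roots. It follows that $u^+(a)=\beta(a)\overline{\beta(-\bar a)}\,u(a)$, which is \eqref{wave} with the upper sign. Time reversal gives the lower sign, and \eqref{urel} gives \eqref{S}.
\end{proof}

When the roots are otherwise in general position, the clusters are easy to describe. A root $a=\ri\lambda$, $\lambda>0$, is a free particle with $q(t)=\lambda|t|+q^\pm+o(1)$ and $u^\pm(a)=\eta_ae^{2q^\pm}$. A quartet is a bound pair of opposite charges moving with speed $|\im a|$. The real roots form a single cluster that stays near the origin. If all roots are imaginary, \eqref{S} is the phase shift formula of \cite{P13}, which thus holds regardless of the charges.

\begin{remark}\label{xy}
The couplings $x=y\ge0$, excluded in \cite{AF}, can be covered generically. In this case the negative particles can reach the origin, and so can the positive ones if $x=0$. For each such type let the last coordinate take both signs, and identify its $(q_j,p_j)$ with $(-q_j,-p_j)$. This describes elastic reflection. On the enlarged space \eqref{lax} is analytic and bounded on energy surfaces. So the $H_l$ have complete flows, and their involutivity and \eqref{flow} extend by continuity and analyticity.

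In Lemma \ref{slice} we now add the condition $\tr R=0$, which is automatic when $\chi$ is even and $\chi(x)\ne0$. Then $Q$ has a type $(k,k)$ on each of $\ker(\Lambda\mp1)$. If $k>0$, \eqref{ev0} gives $|w^\dagger f|^2=2\kappa|f|^2$ on the positive part, so $k=1$. The only undetermined entry of $A$ links the two $Q$-eigenvectors in this kernel. Its modulus is $|p_j|$, and if it vanishes then $-x$ is a root. So Lemma \ref{slice} holds on the invariant dense open set $\chi(x)\ne0$. Elsewhere the strictness of $x>y$ was needed only to treat the roots $x$ and $y$. Theorems \ref{main}, \ref{aa}, \ref{growth} and \ref{scat} therefore hold on this set, with the same proofs.
\end{remark}

\section{Conclusion}

For all couplings with $x^2\ne y^2$ and all numbers of particles of the two types, we determined the image and every fibre of the map $(H_1,\dots,H_n)$, and the large time behaviour of every solution. The Darboux coordinates and the product formula \eqref{S} are stated on the regular set. On its complement the outgoing clusters are still given by \eqref{cluster}, but we have not written their shifts in product form. For $x^2=y^2$ the hypersurface $\chi(x)=0$ is not treated.

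Definition \ref{adm} suggests where the discrete spectrum of the quantum model should lie, namely at quantized values of the actions $a_j/2$ inside the region described in Corollary \ref{bound}. Proving this is an open problem. It would also be interesting to find the analogue of the inequalities (A1)--(A3) for the relativistic deformations of the model.

\end{document}
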